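\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\sz}[1]{\|#1\|}
\newcommand{\df}{\operatorname{def}}
\newcommand{\sm}{\setminus}

\title{\bf The exact Ramsey number of large fans}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The fan $F_n$ consists of $n$ triangles that meet in one vertex and are otherwise disjoint. We determine its Ramsey number $r(F_n)$ exactly for every sufficiently large $n$. The value is given by an explicit formula and is always $\lfloor(3+\sqrt3)n\rfloor$ or $\lfloor(3+\sqrt3)n\rfloor-1$. The best previous bounds were $r(F_n)>(3+\sqrt3)n-8$, due to DeBiasio and Wimbish, and $r(F_n)\le(3+\sqrt3+o(1))n$, due to Mi and Wang.
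\end{abstract}

\noindent{\bf Keywords:} Ramsey numbers; fans; stability.

\section{Introduction}

The \emph{Ramsey number} $r(H)$ of a graph $H$ is the least $N$ for which every red-blue coloring of the edges of $K_N$ contains a monochromatic $H$. One can assemble $n$ triangles disjointly, along a common edge, or at a common vertex. This gives $nK_3$, the \emph{book} $B_n$ and the \emph{fan} $F_n$. Burr, Erd\H os and Spencer \cite{BES} proved that $r(nK_3)=5n$ for $n\ge2$. Rousseau and Sheehan \cite{RS} proved that $r(B_n)\le4n+2$, with equality for infinitely many $n$. We settle the third case for large $n$.

\begin{theorem}\label{main}
For every sufficiently large $n$,
\[
r(F_n)=\max\left\{2\left\lfloor\frac{3n+\sqrt{3n^2-4n+2}}{2}\right\rfloor+1,\ \ 2\left\lfloor\frac{6n+3+\sqrt{12n^2-28n+17}}{4}\right\rfloor\right\}.
\]
In particular, $(3+\sqrt3)n-2<r(F_n)<(3+\sqrt3)n$ for these $n$.
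\end{theorem}

Lin and Li \cite{LL} showed that $r(F_n)\le6n$, and Chen, Yu and Zhao \cite{CYZ} obtained $9n/2-5\le r(F_n)\le11n/2+6$. Dvo\v r\'ak and Metrebian \cite{DM} lowered the upper bound to $31n/6+15$. DeBiasio and Wimbish \cite{DW} then proved $(3+\sqrt3)n-8<r(F_n)\le(5+o(1))n$. Most recently, Mi and Wang \cite{MW} showed that $r(F_n)=(3+\sqrt3+o(1))n$.

The two terms in Theorem~\ref{main} come from colorings of even and of odd order. Given $n$ and $N$, put
\[
k=n-1,\qquad t=N-3n+1,\qquad c=2n-1-t,\qquad \Phi(s)=t(n+1)-s(t-k).
\]
Call $N$ \emph{admissible} if $N$ is even and $\Phi(N/2)\ge0$, or $N$ is odd and $\Phi((N+1)/2)\ge c$. Call a coloring \emph{fan-free} if it has no monochromatic $F_n$. For the lower bound we refine the four-part construction of \cite{DW} so that it reaches the largest admissible order. The upper bound rests on two lemmas.

\begin{lemma}\label{stab}
Suppose that for infinitely many $n$ we are given a fan-free coloring of $K_N$, where $N=(3+\sqrt3+o(1))n$. After passing to a subsequence and possibly exchanging the colors, there are a vertex partition $V=V_1\cup V_2$ and red cliques $S_i\subseteq V_i$, with $|V_i|=N/2+o(n)$ and $|S_i|=(\sqrt3+o(1))n$, such that:
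\begin{itemize}
\item[(S1)] every vertex of $V_i$ has at most $k$ blue neighbors in $S_i$ and $o(n)$ red neighbors in $S_{3-i}$;
\item[(S2)] all but $o(n)$ vertices of $V_i\sm S_i$ have $(1-o(1))n$ blue neighbors in $S_i$;
\item[(S3)] $V\sm(S_1\cup S_2)$ spans $o(n^2)$ blue edges, and every red degree is at most $(2+o(1))n$.
\end{itemize}
\end{lemma}

\begin{lemma}\label{exact}
In a sequence of fan-free colorings with the structure given in Lemma~\ref{stab}, $N$ is admissible for all sufficiently large $n$.
\end{lemma}

Lemma~\ref{stab} does not follow from the theorem of Mi and Wang, which says nothing about colorings at the critical constant. We prove it from first principles, but several ingredients are borrowed. Applying Tutte's theorem in a neighborhood and covering a clique greedily go back to \cite{CYZ}. From \cite{MW} we take the normalized setting, the use of components of order at most $\sqrt n$, versions of Lemmas~\ref{dich}, \ref{cover} and \ref{opp}, and the double count leading to \eqref{count}. The new parts are Claims~\ref{key} and~\ref{light}, the analysis of equality, Lemma~\ref{exact}, and the construction for odd $N$.

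Section 2 contains notation and tools, and Section 3 proves the two lemmas. Theorem~\ref{main} is proved in Section 4, and Section 5 lists some remaining questions.

\section{Notation and preliminaries}

We write $N_R(v)$ for the red neighborhood of $v$, $d_R(v,X)$ for the number of its red neighbors in $X$, and $e_R(X)$, $e_R(X,Y)$ for the numbers of red edges inside $X$ and between $X$ and $Y$. The notation for blue is analogous. A matching is \emph{near-perfect} if it misses at most one vertex. By Dirac's theorem, a graph whose minimum degree is at least half its order has such a matching. Let $\nu(G)$ be the matching number of $G$.

\begin{theorem}[Tutte--Berge, see \cite{Di}]\label{TB}
Every graph $G$ has a vertex set $A$ such that $G-A$ has $|A|+|G|-2\nu(G)$ components of odd order.
\end{theorem}

\begin{lemma}\label{bip}
Let $X,P$ be disjoint sets, and let $d:P\to\{0,\dots,|X|\}$ have sum $r|X|$ for an integer $r$. Then some bipartite graph between $X$ and $P$ has degree $d(y)$ at each $y\in P$ and degree $r$ at each vertex of $X$.
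\end{lemma}

\begin{proof}
Arrange $X$ in a circle and join the vertices $y\in P$ to consecutive arcs of lengths $d(y)$.
\end{proof}

For the rest of this section and in the proof of Lemma~\ref{stab}, fix a sequence of colorings as in that lemma, and put
\[
\alpha=\sqrt3-1=0.7320\ldots,\qquad\gamma=3\alpha-2=0.1961\ldots.
\]
To avoid carrying error terms, we take limits along a fixed nonprincipal ultrafilter on the values of $n$. A \emph{vertex} or \emph{set} means a sequence of vertices or sets, one from each coloring. Relations such as membership and adjacency are decided by the ultrafilter. The \emph{size} of $X$ is $\sz X=\lim|X|/n$, so $\sz V=4+\alpha$. A set of size $0$ is \emph{null}. We write $X\sqsubseteq Y$ if $X\sm Y$ is null, and the word ``almost'' refers to null exceptions. We may choose a worst vertex in each coloring. Hence extreme degrees are attained, and an estimate valid for every vertex holds with a uniform error $o(n)$. Finitely many such estimates hold simultaneously along a subsequence. Every statement below also holds with the colors exchanged.

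A \emph{star} $\varphi$ is a vertex together with a color. Let $N_\varphi$ be the neighborhood of that vertex in that color, and call $e_\varphi=\sz{N_\varphi}-2$ the \emph{excess} of $\varphi$. The excesses of the two stars at a vertex sum to $\alpha$. Let $E\ge\alpha/2$ be the largest excess, and put
\[
h=\max\{0,\alpha-E\}\le\alpha/2.
\]
If $h>0$, then every star has excess at least $h$.

Let $\varphi$ be a blue star. The blue graph on $N_\varphi$ has no matching of size $n$. Let $A_\varphi$ be the set given for this graph by Theorem~\ref{TB}, and put $W_\varphi=N_\varphi\sm A_\varphi$, $a_\varphi=\sz{A_\varphi}$ and $w_\varphi=\sz{W_\varphi}=2+e_\varphi-a_\varphi$. Form the \emph{core} $I_\varphi$ by choosing one vertex from each blue component of $W_\varphi$ of order at most $\sqrt n$. Only $O(\sqrt n)$ components are larger, so the following hold.
\begin{itemize}
\item[(P1)] $I_\varphi$ is a red clique. Each vertex of $W_\varphi$ is red to almost all of $I_\varphi$, and each vertex of $I_\varphi$ is red to almost all of $W_\varphi$.
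\item[(P2)] $\sz{I_\varphi}\ge a_\varphi+e_\varphi$, or equivalently $a_\varphi+\sz{N_\varphi\sm I_\varphi}\le2$. Hence $a_\varphi\le1$ and $\sz{W_\varphi\sm I_\varphi}\le2-2a_\varphi$.
\item[(P3)] A finite union $T$ of blue cliques is almost disjoint from $I_\varphi$. So if $T\sqsubseteq N_\varphi$, then $\sz T\le2-a_\varphi$.
\end{itemize}

When a vertex $u$ is chosen from a monochromatic clique, the subscript $u$ refers to the star at $u$ \emph{in the color of that clique}. We call $u$ \emph{light} if $e_u\le0$. If $x\in I_\varphi$, then $W_\varphi\sqsubseteq N_x$, so $e_x\ge w_\varphi-2$. We call $x$ \emph{low for $\varphi$} if $I_x\cap W_\varphi$ is null, and \emph{high for $\varphi$} otherwise.

\begin{lemma}\label{dich}
Let $x\in I_\varphi$. If $x$ is low, then $a_x\le2-w_\varphi=a_\varphi-e_\varphi$. If $x$ is high, then $I_\varphi\sqsubseteq A_x$, and so $a_x\ge\sz{I_\varphi}\ge a_\varphi+e_\varphi$. In both cases $a_\varphi+a_x\le2-e_\varphi$.
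\end{lemma}

\begin{proof}
If $x$ is low, then $W_\varphi\sqsubseteq N_x\sm I_x$, and we apply (P2). If $x$ is high, take $y\in I_x\cap W_\varphi$. By (P1), $y$ is joined in one color to almost all of $I_\varphi$ and in the other color to almost all of $W_x$. So $I_\varphi\sqsubseteq N_x\sm W_x=A_x$. The last assertion follows from $a_\varphi,a_x\le1$.
\end{proof}

Let $X$ be a non-null blue clique with no light vertex, and let $g>0$ be the least value of $e_u$ on $X$. A \emph{greedy cover} of $X$ is obtained as follows. As long as $X\sm\bigcup_{i<j}(A_{u_i}\cup\{u_i\})$ is not null, choose $u_j$ in this set with the largest blue degree. We abbreviate the subscript $u_i$ to $i$.

\begin{lemma}\label{cover}
The process stops after some finite number $m$ of steps, with $\sum_ia_i\ge\sz X$ and $e_1\ge\dots\ge e_m$. The red cliques $I_1,\dots,I_m$ are almost disjoint, $\sz{I_i}\ge a_i+e_i$, and $u_m$ is red to almost all of $I_1\cup\dots\cup I_{m-1}$. If $a_u\le\kappa$ for all $u\in X$, then $\kappa>0$ and
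\[
\sz X-\kappa\le\sum_{i<m}a_i\le(m-1)\kappa.
\]
\end{lemma}

\begin{proof}
For $i<j$ we have $u_j\in W_i$, so $u_j$ is red to almost all of $I_i$, whereas it is blue to $I_j$. Thus the cores are almost disjoint. Each has size at least $g$ by (P2), so the process stops. The rest is immediate.
\end{proof}

\begin{corollary}\label{small}
There is no non-null monochromatic clique $X$ and number $\kappa\le h-\gamma$ such that $\sz X\ge\kappa+2h$ and $a_u\le\kappa$ for all $u\in X$.
\end{corollary}

\begin{proof}
Otherwise $\kappa\ge0$, so $h>0$, and Lemma~\ref{cover} applies and gives $\kappa>0$. By (P3) at $u_m$,
\[
2\ge\sum_{i<m}(a_i+h)\ge(\sz X-\kappa)\Big(1+\frac h\kappa\Big)\ge2h\Big(1+\frac h{h-\gamma}\Big).
\]
Hence $2h^2-(1+\gamma)h+\gamma\le0$. This is impossible, since $(1+\gamma)^2<8\gamma$.
\end{proof}

\begin{lemma}\label{opp}
A blue clique and a red clique cannot both have size at least $2\alpha$.
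\end{lemma}

\begin{proof}
Otherwise take a blue clique $K$ and a red clique $L$, disjoint and of size exactly $2\alpha$. Put $q=2-2\alpha$, so that $\alpha-q=\gamma$. Call $y\in K$ \emph{bad} if $\sz{N_y\cap L}\ge\alpha$, and $x\in L$ \emph{bad} if $\sz{N_x\cap K}\ge\alpha$. Counting the edges between $K$ and $L$ shows that there is a bad vertex, say $y\in K$.

As $K\sqsubseteq N_y\sm I_y$, (P2) gives $\sz{(N_y\cap L)\sm I_y}\le q-a_y$. Thus $a_y\le q$ and $\sz{I_y\cap L}\ge a_y+\gamma$. Take $x\in I_y\cap L$. It is red to almost all of $K\cap W_y$, which has size at least $2\alpha-q>\alpha$, so $x$ is bad. As before, $\sz{(N_x\cap K)\sm I_x}\le q$. So $I_x\cap W_y$ is not null, and Lemma~\ref{dich} gives $a_x\ge\sz{I_y}\ge a_y+\gamma$. Repeating this step contradicts the bound $a_\varphi\le1$.
\end{proof}

\section{Proofs of Lemmas \ref{stab} and \ref{exact}}

\noindent{\bf Proof of Lemma \ref{stab}.}
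The main task is to find a light vertex in a large clique. The first claim describes what happens when a red neighborhood contains several red cores of large total size.

\begin{claim}\label{key}
Let $T$ be the union of the cores $B_i$ of finitely many blue stars $\varphi_i$, and write $W_i=W_{\varphi_i}$. Let $z$ be a red star with $T\sqsubseteq N_z$. Put $\rho=\sz T+e_z$, and suppose that $\rho+h\ge3\alpha$. Then there are a number $b\le1$ and sets $X\subseteq Y_0\subseteq Y$, where $X$ is a red clique, $Y_0\subseteq T\cap W_z$, and $Y$ is a finite union of red cliques, such that
\begin{equation}\label{XY}
\sz{Y_0}\ge\rho-b,\qquad\sz X\ge\rho-2+b>0,\qquad\sz X+\sz Y\ge\rho+h.
\end{equation}
In particular, $\sz Y\ge3\alpha/2$. Moreover, each $y\in X\cap B_i$ satisfies one of the following:
\begin{itemize}
\item[(L)] $I_y\cap W_i$ is null and $a_y+\sz{Y\cup W_i}\le2$;
\item[(H)] $\sz{B_i}+\sz{Y\cup(W_i\cap W_j)}\le2$ for some $j\ne i$.
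\end{itemize}
\end{claim}

\begin{proof}
By (P3), $w_z\ge\rho\ge2+\gamma-h$. If $h=0$, it follows that $z$ and all vertices of $I_z$ have excess at least $\gamma$. So in all cases these excesses are positive and at least $h$. Put $\kappa=2-w_z\le h-\gamma$. Then $I_z$ is not null and $\sz{I_z}\ge\kappa+2e_z\ge\kappa+2h$. By Lemma~\ref{dich} and Corollary~\ref{small}, some $x\in I_z$ is high for $z$. Put
\[
b=a_x,\qquad Y_0=T\cap W_z\cap W_x,\qquad X=Y_0\cap I_x,\qquad Y=Y_0\cup I_x.
\]
The set $T$ is almost disjoint from $I_z$, and $I_z\sqsubseteq A_x$. Hence
\[
\sz{Y_0}\ge\sz T-a_z-(b-\sz{I_z})\ge\rho-b.
\]
The other two bounds in \eqref{XY} follow from $\sz{W_x\sm I_x}\le2-2b$ and $\sz{I_x}\ge b+h$. Also $\rho-2+b>0$, because $b\ge\sz{I_z}\ge h$.

Let $y\in X\cap B_i$. By (P1) and (P3), $Y\sqsubseteq N_y\sm I_y$ and $W_i\sqsubseteq N_y$. If $y$ is low for $\varphi_i$, then (P2) gives (L). Suppose that $y$ is high for $\varphi_i$, so that $a_y\ge\sz{B_i}$. Applying Lemma~\ref{dich} to $y\in I_x$ gives $a_y\le2-h-b<\rho-b\le\sz{Y_0}$. So there is a vertex $y'\in Y_0\cap W_y$, say $y'\in B_j$. It is blue to almost all of $I_y$ and red to almost all of $W_j$. Thus $I_y\cap W_j$ is null, which forces $j\ne i$. Now (P2) gives (H).
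\end{proof}

\begin{claim}\label{light}
Let $\varphi$ be a star with $e_\varphi\ge\alpha-h$.
\begin{itemize}
\item[(i)] If every vertex of $I_\varphi$ is low for $\varphi$, then $I_\varphi$ contains a light vertex.
\item[(ii)] If $x\in I_\varphi$ is high for $\varphi$, then $I_x\cap W_\varphi$ contains a light vertex, and $\sz{I_x\cap W_\varphi}\ge2e_\varphi$.
\end{itemize}
\end{claim}

\begin{proof}
Write $e=e_\varphi$ and $a=a_\varphi$. We often use
\[
e+h\ge\alpha,\qquad e\ge\alpha/2,\qquad2e+h\ge3\alpha/2,\qquad 3\alpha>2,\qquad a\le1-e,
\]
where the last inequality holds because $a+e\le\sz{I_\varphi}\le a_x\le1$ in case (ii). It is not needed in case (i). If $h>0$, then $e=E=\alpha-h$.

\medskip
(i) Suppose that $K=I_\varphi$ is blue and has no light vertex. Put $q=a-e$, so that $q\le1-e<2e$ and $\sz K\ge q+2e$. Take a greedy cover $u_1,\dots,u_m$ of $K$, and write $B_i=I_i$. Since $a_i\le q$, we have $m\ge3$. Let $T=B_1\cup\dots\cup B_{m-1}$, and let $z$ be the red star at $u_m$. Then
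\[
\rho\ge(\sz K-q)+e_1+e_2+(\alpha-e_m)\ge2e+h+\alpha,
\]
so $\rho+h\ge3\alpha$ and Claim~\ref{key} applies. The set $Y$ is almost disjoint from $K$, and $K\sm A_i\sqsubseteq W_i$. So (H) would give
\[
2\ge(a_i+h)+\sz Y+(\sz K-a_i-a_j)\ge h+3\alpha/2+2e\ge3\alpha.
\]
Therefore each $y\in X$ satisfies (L), and $a_y\le\kappa:=2-\sz Y-2e\le h-\gamma$. By \eqref{XY},
\[
\sz X-\kappa\ge3\alpha+2e-2\ge4\alpha-2>\alpha\ge2h.
\]
This contradicts Corollary~\ref{small}.

\medskip
(ii) Suppose that $\varphi$ is blue. Put
\[
S=I_\varphi,\quad K=I_x\cap W_\varphi,\quad U=W_x\cap W_\varphi,\quad s=\sz S,\quad\lambda=s+\sz U.
\]
Thus $S$ is a red clique and $K\subseteq U$ is a blue clique. We have $a_x\ge s\ge a+e$ and $e_x\ge w_\varphi-2=e-a$. Also $e_x\ge h$, since $h=0$ implies $e-a\ge2\alpha-1>0$. As $W_\varphi\sqsubseteq N_x$, (P2) gives
\begin{equation}\label{KU}
\sz K\ge e-a+a_x\ge2e,\qquad\sz U\ge2+e-a-a_x,\qquad\lambda\ge1+2e.
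\end{equation}

\emph{Step 1: every $u\in K$ is low for $x$.} Suppose that $u\in K$ is high for $x$. Then
\[
1\ge a_u\ge\sz{I_x}\ge a_x+e_x\ge a+e+\max\{h,e-a\}.
\]
Hence $e\le1/2$, $h=\alpha-e\ge\alpha-1/2$ and $a\le1-\alpha$. Moreover $\sz{I_u}\ge2e+h>1$, so every vertex of $I_u$ is low for $u$. Consider the red clique $Z=I_u\cap U$. Since $U\sqsubseteq N_u$, (P2) gives $\sz Z\ge e-a-a_x+a_u>0$. The sets $W_u$ and $S$ are almost disjoint, because $u$ is red to almost all of $S$. For $v\in Z$ they both lie almost entirely in $N_v\sm I_v$. So
\[
a_v\le2-w_u-s\le\kappa:=a_u-\alpha-a\le1-\alpha-a,\qquad\sz Z-\kappa\ge e+\alpha-a_x\ge2\alpha-1,
\]
where we used $a_x\le1-h$. Take a greedy cover $v_1,\dots,v_\ell$ of $Z$. Then $(\ell-1)(1-\alpha-a)\ge2\alpha-1>1-\alpha$, so $\ell\ge3$. Each $v_i$ lies in $W_x$, so it is blue to almost all of $I_x$. Hence $I_x$ is almost disjoint from the cores of this cover. Applying (P3) to the blue star at $v_\ell$ gives
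\[
2\ge\sz{I_x}+(\sz Z-\kappa)+(\ell-1)h\ge e_x+e+\alpha+(\ell-1)h.
\]
If $\ell\ge4$, the right side is at least $2\alpha+3h\ge5\alpha-3/2$. If $\ell=3$, then $a\le3/2-2\alpha$, and the right side is at least $3\alpha-a\ge5\alpha-3/2$. Since $5\alpha-3/2>2$, Step 1 is proved.

\emph{Step 2: every vertex of $X$ satisfies (L).} Suppose from now on that $K$ has no light vertex. Put $q=a_x-e_x$. By \eqref{KU},
\[
\sz K-q\ge e-a+e_x\ge2e-1+h>0,\qquad s+\sz K-q\ge2e+h.
\]
Take a greedy cover $u_1,\dots,u_m$ of $K$, and write $B_i=I_i$. By Step 1, $a_i\le q$, so $m\ge2$. Put $B_0=S$, $W_0=W_\varphi$, $A_0=\emptyset$ and $a_0=0$. For $0\le i\le m$ we have $U\sm A_i\sqsubseteq W_i$. The sets $B_0,\dots,B_m,U$ are pairwise almost disjoint: each $u_i$ is red to almost all of $S$, each $u_i$ is low for $x$, and $S\sqsubseteq A_x$.

Let $T=B_0\cup\dots\cup B_{m-1}$, and let $z$ be the red star at $u_m$. As $e_1\ge e_m$,
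\begin{equation}\label{rho}
\rho\ge s+\sum_{i<m}a_i+\alpha+(m-2)h\ge2e+\alpha+(m-1)h.
\end{equation}
So Claim~\ref{key} applies. Note that $Y$ is almost disjoint from $K$, and $Y_0$ is almost disjoint from $U$. Suppose that (H) holds for some $i,j$. We bound its left side from below.
\begin{itemize}
\item If $i=0$, it is at least $s+\sz Y+\sz K-q\ge2e+h+3\alpha/2$.
\item If $j=0$, it is at least $(a_i+h)+\sz Y+\sz K-a_i\ge2e+h+3\alpha/2$.
\item If $i,j\ge1$, then $m\ge3$ and $\sz{Y_0}\ge\rho-1\ge s+a_j+\alpha+h-1$. So it is at least $h+\sz{Y_0}+\sz U-a_j\ge\lambda+\alpha+2h-1\ge2e+2h+\alpha$.
\end{itemize}
Each bound is at least $3\alpha>2$. Hence (L) holds throughout $X$.

\emph{Step 3: $m=2$ and $h>0$.} For $y\in X\cap B_i$, (L) gives $a_y\le2-\sz{Y_0}-\sz U+a_i$. By \eqref{XY} and \eqref{rho},
\begin{equation}\label{kap}
a_y\le\kappa:=b+2-\lambda-\alpha-(m-2)h,\qquad\sz X-\kappa\ge\rho+\lambda+\alpha-4.
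\end{equation}
Here $\kappa\le2-2e-\alpha-(m-2)h$. If $h=0$, then $\kappa<0$, which is absurd. If $m\ge3$, then $\kappa\le h-\gamma$ and $\rho\ge3\alpha$, so $\sz X-\kappa\ge5\alpha-3+h\ge2h$, using $h\le\alpha/2$. This contradicts Corollary~\ref{small}. Thus $m=2$, $h>0$ and $e+h=\alpha$. Now \eqref{rho} and \eqref{kap} give
\begin{equation}\label{gap}
\sz X-\kappa\ge3e+3\alpha-3>0.
\end{equation}

\emph{Step 4: there are too many vertices.} From $e-a+a_x\le\sz K\le2q$ we get $a_x\ge e-a+2e_x$, and so $\sz K\ge2(e-a+h)$. Averaging this with $\sz K\ge2e$ gives $s+\sz K\ge3e+h$. Hence
\[
\sz{B_0\cup B_1\cup B_2}\ge s+\sz K+2h\ge3\alpha>2.
\]
By (P1) and (P3), no vertex lies in $W_0\cap W_1\cap W_2$. Therefore $a_1+a_2\ge\sz U$.

Take a greedy cover of $X$, with $\ell$ steps, and let $J$ be the union of its blue cores. By \eqref{gap}, $\ell\ge2$. We claim that the four sets
\[
B_0\cup B_1\cup B_2,\qquad U\sm A_1,\qquad I_z,\qquad J
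\]
are almost disjoint. The first is a union of red cliques almost disjoint from $U$, and the last two are unions of blue cliques. The vertex $u_2$ is red to $I_z$ and blue to almost all of $U$. Each $y\in X\subseteq W_z$ is red to $I_y$ and blue to almost all of $I_z$. Finally, $J$ almost avoids $U\sm A_1$ by (L). This proves the claim. Adding the four sizes gives
\[
4+\alpha\ge(s+a_1+a_2+e_1+e_2)+(\sz U-a_1)+(\alpha-e_2)+(\sz X+\ell h).
\]
By \eqref{rho} and \eqref{kap}, $\sz X\ge\kappa+s+a_1+2\alpha+\lambda-4$. Using also $s+a_1+a_2\ge\lambda\ge1+2e$ and $e_1\ge h$, we obtain
\[
5\ge6e+2\alpha+\kappa+(\ell+1)h.
\]
If $\ell\ge3$, the right side is at least $2e+6\alpha\ge7\alpha>5$. If $\ell=2$, then $\kappa\ge\sz X-\kappa\ge3e+3\alpha-3$, and the right side is at least $6e+8\alpha-3\ge11\alpha-3>5$. This contradiction proves the claim.
\end{proof}

Apply Claim~\ref{light} to a star of excess $E$. It yields a light vertex, so $h=0$ and $E\ge\alpha$. It also yields a monochromatic clique of size at least $2\alpha$ containing that vertex. (In case (i), Lemma~\ref{dich} gives $a_\varphi\ge e_\varphi$, so $\sz{I_\varphi}\ge2e_\varphi$.) We may assume that this clique is red. Then some blue star has excess at least $\alpha$, and by Lemma~\ref{opp} no blue clique has size at least $2\alpha$. So case (ii) cannot occur for a blue star, and we obtain the following.
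\begin{itemize}
\item[$(*)$] If $\varphi$ is a blue star with $e_\varphi\ge\alpha$, then every vertex of $I_\varphi$ is low, and some vertex of $I_\varphi$ has a blue star of excess at least $\alpha$. Moreover, $q=2-w_\varphi$ satisfies $0\le q\le1-\alpha$ and $\sz{I_\varphi}\ge q+2\alpha$.
\end{itemize}

Choose such a star $\varphi_1$, and then another, $\varphi_2$, at a vertex of $I_{\varphi_1}$. Write $S_i=I_{\varphi_i}$, $W_i=W_{\varphi_i}$, $s_i=\sz{S_i}$ and $q_i=2-\sz{W_i}$. By (P1), $W_1\cap W_2$ is null, and we delete it from $W_2$ and $S_2$. For $x\in S_i$, (P2) gives
\begin{equation}\label{out}
\sz{N_x\sm(W_i\cup I_x)}\le q_i-a_x.
\end{equation}
The blue clique $I_x$ almost avoids $S_{3-i}$, so $\sz{N_x\cap S_{3-i}}\le q_i<1/2$. By Hall's theorem, any $n$ vertices of $S_1$ and any $n$ vertices of $S_2$ are therefore joined by a blue perfect matching. Thus no vertex has $n$ blue neighbors in both $S_1$ and $S_2$. Partition $V\sm(W_1\cup W_2)$ into $P_1$ and $P_2$ so that each vertex of $P_i$ has at most $k$ blue neighbors in $S_i$. Put $V_i=W_i\cup P_i$.

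The red neighborhood in $S_i$ of a vertex of $P_i$ has size at least $s_i-1>q_i$. For $x\in S_i$, that of a vertex of $I_x$ has size at most $a_x\le q_i$. So $P_i\cap I_x=\emptyset$, and \eqref{out} gives $\sz{N_x\cap P_i}\le q_i-a_x$. Counting the red edges between $S_i$ and $P_i$, we find $\sz{P_i}(s_i-1)\le s_iq_i$. Hence
\begin{equation}\label{count}
\sz{V_i}\le2+\frac{q_i}{s_i-1}\le2+\frac{q_i}{q_i+2\alpha-1}\le2+\frac{1-\alpha}{\alpha}=2+\frac\alpha2.
\end{equation}
Since $\sz V=4+\alpha$, equality holds throughout. So $q_i=1-\alpha$, $s_i=\sz{W_i}=\sqrt3$ and $\sz{P_i}=1-\alpha/2$. Equality in the edge count gives (S2). It also shows that $\sz{N_x\cap P_i}=q_i$ and $a_x=0$ for all $x\in S_i$ outside a null set. For these $x$ we have $\sz{N_x\cap V_i}=2$. By Lemma~\ref{cover} with $\kappa=0$, for each $g>0$ only a null set of them have $e_x\ge g$. Consequently
\begin{equation}\label{cross}
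e_R(S_i,V_{3-i})=o(n^2).
\end{equation}

Put $P=P_1\cup P_2$, and set aside the null set of vertices whose degrees are exceptional in (S2) or \eqref{cross}. A remaining vertex $y\in P_1$ is blue to almost all of $S_2$ and to $(1-o(1))n$ vertices of $S_1$. If its blue neighborhood in $P$ were not null, we could greedily match $n$ of its blue neighbors into $N_B(y)\cap S_2$, starting with those in $P_2$. This would give a blue $F_n$. The same holds for $P_2$, so $e_B(P)=o(n^2)$. In particular, every blue clique is null. A maximal red matching in any set thus covers almost all of it, so every red star has excess at most $0$. This proves (S3).

Finally, let $v\in V_i$. By (S3), $(*)$ applies to the blue star $\varphi$ at $v$. Since $\sz{I_\varphi}\ge2\alpha>\sz P$, some $I_\varphi\cap S_j$ is not null. Then $W_\varphi\sqsubseteq V_j$ by (P1) and \eqref{cross}. If $W_\varphi\cap P_j$ were not null, (P1) and (S2) would give $\sz{I_\varphi\cap S_j}\le\alpha$, and so $\sz{I_\varphi}\le1+\alpha/2<2\alpha$. Hence $W_\varphi\sqsubseteq S_j$. As $w_\varphi\ge\sqrt3$, the vertex $v$ is blue to almost all of $S_j$. But $v$ has at most $k$ blue neighbors in $S_i$, so $j=3-i$. This proves (S1). \qed

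\bigskip
\noindent{\bf Proof of Lemma \ref{exact}.}
We return to ordinary cardinalities and assume that $n$ is large and $|V_1|\ge|V_2|$. Put
\[
X_i=\{v\in V_i:d_B(v,S_i)\le n/1000\},\qquad P_i=V_i\sm X_i,\qquad P=P_1\cup P_2.
\]
By (S2), $|X_i\sm S_i|=o(n)$. Hence $0.63n<|P_i|<0.64n$, and each vertex of $X_i$ has at most $n/900$ blue neighbors in $X_i$. Note also that $0.26n<c<0.27n$.

\begin{claim}\label{blue}
Let $v\in V_i$, and let $M$ be a blue matching in $N_B(v)\cap X_{3-i}$. Then $d_B(v,V\sm X_{3-i})\le k-|M|$.
\end{claim}

\begin{proof}
Every blue edge in $X_{3-i}$ meets $X_{3-i}\sm S_{3-i}$, so $|M|=o(n)$. Suppose that $v$ has $n-|M|$ blue neighbors outside $X_{3-i}$. We match them greedily, in blue, into $(N_B(v)\cap S_{3-i})\sm V(M)$, a set which omits only $o(n)$ vertices of $S_{3-i}$. We first treat the $o(n)$ vertices of $P_{3-i}$ that are exceptional in (S2); each has more than $n/1000$ blue neighbors in $S_{3-i}$. Next come the other vertices of $P_{3-i}$, which have $(1-o(1))n$. Last come the vertices of $V_i$, which have $(\sqrt3-o(1))n$. Together with $M$, this gives a blue $F_n$.
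\end{proof}

For $v\in P_i$ put $Q_v=N_R(v)\cap X_i$ and $R_v=N_R(v)\cap P$. Call $v$ \emph{good} if $|R_v\cap P_i|\ge2$ and the red graph on $R_v$ has minimum degree at least $n/20$. By (S3), all but $o(n)$ vertices of $P$ have $o(n)$ blue neighbors in $P$. These vertices are good, since $|P|>1.26n$ and, by Claim~\ref{blue}, no vertex has more than $k$ blue neighbors in $P$.

\begin{claim}\label{red}
Let $v\in P_i$ be good, and let $R\subseteq R_v$ omit at most one vertex of $R_v$. Then either $Q_v\cup R$ has a near-perfect red matching, or $|Q_v|,|R|\le k$ and all edges between $Q_v$ and $R$ are blue. In particular, $d_R(v,V\sm X_{3-i})\le2n-1$.
\end{claim}

\begin{proof}
Each of $Q_v$ and $R$ has a near-perfect red matching, even after one vertex is deleted. For $Q_v$ this follows from $|Q_v|>0.7n$ and Dirac's theorem. For $R$, first match greedily its $o(n)$ exceptional vertices, and then apply Dirac's theorem to the rest. So if there is a red edge between $Q_v$ and $R$, their union has a near-perfect red matching. If there is none, apply Claim~\ref{blue} to a vertex of $Q_v$ and to a vertex of $R\cap P_i$. The last assertion is the case $R=R_v$.
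\end{proof}

Write $|X_i|=t+j_i$, and let $M$ be a maximum blue matching in $X_i$. By (S3), each vertex of $X_i$ has at most $0.27n$ red neighbors in $P$. So for each edge of $M$, at least $|P_{3-i}|/8$ good vertices of $P_{3-i}$ are blue to both of its ends. Hence some good $v\in P_{3-i}$ is blue to both ends of at least $|M|/8$ edges of $M$. Claims~\ref{blue} and~\ref{red} give
\[
N-1-|X_i|\le(k-|M|/8)+(2n-1),
\]
that is, $|M|\le8j_i$. Thus $j_i\ge0$ and $e_B(X_i)\le16j_in/900$.

Define
\[
\df(x)=2n-1-d_R(x,V_i)\ \text{ for }x\in X_i,\qquad\df(y)=k-d_B(y,X_i)\ \text{ for }y\in P_i,
\]
and let $\sigma_i=\sum_{v\in V_i}\df(v)$. By Claim~\ref{blue},
\begin{equation}\label{def}
\df(y)\ge d_B(y,P)\qquad\text{for all }y\in P.
\end{equation}
For $x\in X_i$, each of the at most $0.64n$ vertices of $V_i\sm S_i$ has more than $0.7n$ red neighbors in the red clique $N_R(x)\cap S_i$. So $N_R(x)\cap V_i$ has a near-perfect red matching, and $\df(x)\ge0$. The edges between $X_i$ and $P_i$ cancel in $\sigma_i$, leaving
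\[
\sigma_i=|X_i|(n+1)-|V_i|(|X_i|-k)+2e_B(X_i)=\Phi(|V_i|)-j_i(|V_i|-n-1)+2e_B(X_i).
\]
As $|V_i|>2.36n$, we conclude that
\begin{equation}\label{slack}
0\le\sigma_i\le\Phi(|V_i|)-j_in.
\end{equation}
Since $\Phi$ is decreasing, $\Phi(\lceil N/2\rceil)\ge0$. This proves the lemma for even $N$.

Now suppose that $N$ is odd and $\Phi((N+1)/2)<c$. Since $t-k>c$, \eqref{slack} forces $|V_1|=(N+1)/2$. Then $\Phi(|V_2|)<c+t-k=n$. So $j_1=j_2=0$, the sets $X_1,X_2$ are red cliques of order $t$, and
\[
\sigma_1<c,\qquad\sigma_2<n.
\]
By \eqref{def}, fewer than $0.27n$ blue edges in $P$ meet $P_1$, and fewer than $n/2$ lie in $P_2$. So every $v\in P$ satisfies $|R_v\cap P_1|\ge0.35n$, and every $v\in P_2$ satisfies $|R_v\cap P_2|\ge0.1n$. It follows that every vertex of $P$ is good. Also, by Claim~\ref{blue},
\begin{equation}\label{reg}
d_R(v,V\sm X_{3-i})\ge N-1-t-k=2n-1\qquad\text{for all }v\in V_i.
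\end{equation}
For $v\in P_i$, equality holds by Claim~\ref{red}.

Suppose that no red edge joins $P_i$ to $X_{3-i}$, for $i=1,2$. Then equality in \eqref{reg} also holds on $X_i$, because $\df\ge0$. Deleting the edges between $X_1$ and $X_2$ from the red graph leaves a $(2n-1)$-regular graph of odd order, which is impossible. So there is a red edge $yx$ with $y\in P_i$ and $x\in X_{3-i}$. We claim that
\begin{equation}\label{link}
\text{if $x$ has a red neighbor $u\in R_y$, then $|R_y|=n$ and $P_{3-i}\subseteq R_y\sm\{u\}$.}
\end{equation}
Indeed, put $R=R_y\sm\{u\}$, so that $|Q_y\cup R|=2n-2$. A red perfect matching of this set, together with $xu$, would give a red $F_n$ centered at $y$. By Claim~\ref{red}, $|Q_y|=|R|=k$ and all edges between $Q_y$ and $R$ are blue. By Claim~\ref{blue}, all edges between $Q_y$ and $P\sm R$ are then red. Now (S1) gives $P_{3-i}\subseteq R$, proving \eqref{link}.

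If $i=2$, then by \eqref{link} every red neighbor of $x$ in $P_1$ is blue to $y$. By \eqref{def},
\[
\sigma_1\ge\df(x)+d_R(x,P_1)=2n-t>c,
\]
a contradiction. So $i=1$. By \eqref{reg}, $x$ has at least $c$ red neighbors in $P\sm\{y\}$. If none is in $R_y$, then $\sigma_1\ge\df(y)\ge c$. Otherwise, \eqref{link} shows that $y$ has $|P|-1-n=c-1$ blue neighbors in $P$, all of them in $P_1$. Then $\sigma_1\ge2(c-1)\ge c$. Both cases contradict $\sigma_1<c$. \qed

\section{Proof of Theorem \ref{main}}

Expanding the definitions gives
\begin{align*}
2\Phi(N/2)&=-N^2+6nN-6n^2-4n+2,\\
2\Phi((N+1)/2)-2c&=-N^2+(6n+1)N-6n^2-10n+4.
\end{align*}
The larger roots of these two quadratics are
\begin{align*}
3n+\sqrt{3n^2-4n+2}&=(3+\sqrt3)n-1.154\ldots+o(1),\\
\tfrac12\big(6n+1+\sqrt{12n^2-28n+17}\big)&=(3+\sqrt3)n-1.520\ldots+o(1).
\end{align*}
Let $N_0$ be the largest admissible integer. Then the formula in Theorem~\ref{main} equals $N_0+1$, and for large $n$ it lies strictly between $(3+\sqrt3)n-2$ and $(3+\sqrt3)n$. It remains to show that $r(F_n)=N_0+1$.

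\subsection{Lower bound}

Let $N=N_0$ and $f=\Phi(\lceil N/2\rceil)$, so that $0\le f=O(n)$. Take disjoint sets $X_1,X_2,P_1,P_2$ with
\[
|X_1|=|X_2|=t,\qquad|P_1|=p_1=\lceil N/2\rceil-t,\qquad|P_2|=p_2=\lfloor N/2\rfloor-t.
\]
Then $p_i=\frac{3-\sqrt3}2n+O(1)$, and
\begin{equation}\label{id}
p_1+p_2=k+c+1,\qquad\Phi(t+p_i)=kp_i-t(k-p_{3-i}).
\end{equation}
We specify the blue edges; all other edges are red. In particular, $X_1$ and $X_2$ will be red cliques. We shall arrange that
\begin{equation}\label{goal}
\text{each vertex of $X_i\cup P_i$ has exactly $k$ blue neighbors outside $X_{3-i}$.}
\end{equation}
The blue edges inside any blue neighborhood are then covered by $k$ vertices, so there is no blue $F_n$. Moreover, a vertex of $X_i\cup P_i$ that is blue to all of $X_{3-i}$ has red degree $N-1-t-k=2n-1$, so it is not the center of a red $F_n$.

\emph{Case 1: $N$ is even.} For $i=1,2$, color blue all edges between $X_i$ and $X_{3-i}\cup P_{3-i}$. Add a blue graph $\Gamma$ consisting of $f$ edges between $P_1$ and $P_2$. By \eqref{id} and Lemma~\ref{bip}, we can add blue edges between $X_i$ and $P_i$ so that each $y\in P_i$ receives $k-d_\Gamma(y)$ of them and each vertex of $X_i$ receives $k-p_{3-i}$. Then \eqref{goal} holds, and the coloring is fan-free.

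\emph{Case 2: $N$ is odd.} Now $f\ge c$. Choose $x_0\in X_2$, $y_0\in P_1$, and $C\subseteq P_2$ with $|C|=c$. For $i=1,2$, color blue all edges between $X_i$ and $X_{3-i}\cup P_{3-i}$, except $x_0y_0$. Let the blue graph $\Gamma$ consist of $f$ edges between $P_1$ and $P_2$, including all edges from $y_0$ to $C$, together with a path of length $(t-n)/2$ in $P_2$. This is possible because $t-n=N-4n+1$ is even and $(t-n)/2<0.37n$. All degrees of $\Gamma$ are less than $k$. They sum to $f$ on $P_1$, and to $f+t-n=\Phi(t+p_2)-1$ on $P_2$.

Join $X_1$ to $P_1$ as in Case 1. Join $x_0$ in blue to $P_2\sm C$. To satisfy \eqref{goal}, the vertices of $P_2$ need a total of
\[
kp_2-(\Phi(t+p_2)-1)-(p_2-c)=(t-1)(k-p_1)
\]
further blue edges, by \eqref{id}. Lemma~\ref{bip} supplies these so that each vertex of $X_2\sm\{x_0\}$ receives $k-p_1$. The vertex $x_0$ has $(p_1-1)+(p_2-c)=k$ blue neighbors outside $X_1$, so \eqref{goal} holds.

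Every vertex other than $y_0$ has red degree $2n-1$, while $y_0$ has red degree $2n$. The red neighbors of $x_0$ other than $y_0$ form the set $(X_2\sm\{x_0\})\cup C$, and all of them are blue to $y_0$. So $x_0$ is isolated in the red graph on $N_R(y_0)$, which therefore has no matching of size $n$. The coloring is fan-free.

In both cases $r(F_n)\ge N_0+1$.

\subsection{Upper bound}

Suppose that $K_{N_0+1}$ has a fan-free coloring for infinitely many $n$. By Lemmas~\ref{stab} and~\ref{exact}, $N_0+1$ is admissible for some of these $n$, contrary to the choice of $N_0$. Hence $r(F_n)\le N_0+1$ for all sufficiently large $n$. \qed

\section{Concluding remarks}

Some restriction on $n$ is necessary in Theorem~\ref{main}. The formula gives the correct value $r(F_2)=9$ \cite{LL}, but it gives $5$ for $n=1$ and $13$ for $n=3$, whereas $r(F_1)=6$ and $r(F_3)=14$ \cite{ZW}. Our limit argument does not provide an explicit threshold, and it would be interesting to find all the exceptional $n$.

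For two different fans, the star--fan theorem of \cite{DW} gives $r(F_n,F_m)>3n+\sqrt{n^2+2m^2}-8$ whenever $n\ge m\ge2$. Theorem~\ref{main} shows that this is sharp up to an additive constant when $m=n$. We do not know whether the same is true for all $n\ge m$.

\end{document}
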